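# Asymptotic Velocities and Inverse Quantum Scattering with Magnetic Fields of Integrable Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Schrödinger and Pauli operators in $\mathbb R^2$ and $\mathbb R^3$ whose magnetic field $B$ and electrostatic potential $A_0$ decay integrably, for instance as $|x|^{-\mu}$ with any $\mu>1$. No derivative of $B$ is required. The scattering data are the incoming and outgoing asymptotic velocities, up to unitary equivalence. Where complete wave operators exist, this is the scattering operator up to arbitrary phases in momentum space. In $\mathbb R^3$, for every $\mu>1$, these data determine $B$ up to a translation. They determine $A_0$ too, unless $B$ is invisible from infinitely many directions. With a known movable reference field, they determine $B$ and $A_0$ exactly, in both dimensions. This extends a theorem of Jung from $\mu>3/2$ to the full range, since the asymptotic velocities need not exist for $\mu=1$. In the plane, the statement on $A_0$ fails without a reference field.

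## 1 Introduction

A fast classical particle is deflected by the integral of the Lorentz force along its line of flight. One therefore expects scattering data to determine a magnetic field whenever the field decays integrably. In units $m=e=\hbar=1$, a quantum particle in $\mathbb R^\nu$, $\nu=2,3$, has the Hamiltonian
$$H=\tfrac12\Pi^2+V,\qquad \Pi=p-A,\qquad \operatorname{curl}A=B .$$
Here $V=A_0$ for the Schrödinger operator, $V=A_0-\frac12\sigma\cdot B$ for the Pauli operator, and $\Pi$ is the velocity.

Jung [12, Thm. 1.4] treats nonsmooth fields $B=O(|x|^{-\mu})$ with $\mu>3/2$. In his medium-range gauges the ordinary wave operators $\Omega_\pm$ exist, and for $\omega\in S^{\nu-1}$ the scattering operator $S=\Omega_+^*\Omega_-$ satisfies
$$\operatorname*{s-lim}_{u\to\infty}e^{-iu\omega\cdot x}Se^{iu\omega\cdot x}=\exp\Big\{i\int_{\mathbb R}\omega\cdot A(x+t\omega)\,dt\Big\}.\tag{1.1}$$
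The relative phase of this limit determines $B$. He recovers $A_0$ when $B$ and $\operatorname{curl}B$ are continuous and decay with $\mu>2$.

For $\mu\le3/2$ the term $A^2$ may be long-range, and the usual modified wave operators require derivatives of the tail of $B$. Their phases also depend on that tail, which is unknown in an inverse problem. Our aims are:

- to obtain the relative phase in (1.1) for all integrably decaying fields, without wave operators;
- to prove uniqueness from data that involve neither a gauge nor a modifier;
- to recover $A_0$ with no further condition on the smoothness or decay of $B$.

**Definition 1.1 (Decay Conditions).** Fix $q>\nu$. A function $G$ has *integrable decay* if
$$\beta_G(r):=\sup_{|y|\ge r}\|G\|_{L^q(|x-y|<1)}$$
is integrable on $(0,\infty)$. It has *decay exponent* $\mu$ if in addition $\beta_G(r)=O(r^{-\mu})$. A pair $(B,A_0)$ is *admissible* if both have integrable decay, with $\operatorname{div}B=0$ when $\nu=3$. Then $A$ denotes any continuous vector potential of $B$.

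All fields of medium decay in [12] are included. Put
$$X_\omega G(x)=\int_{\mathbb R}G(x+t\omega)\,dt,\qquad k_\omega=X_\omega(\omega\times B),$$
where $\omega\times B=(\omega_2B,-\omega_1B)$ if $\nu=2$. The deflection $k_\omega$ is the gradient of a continuous function $a_\omega$, which is constant along $\omega$. We call $\omega$ *transparent* if $k_\omega\equiv0$. We write $\mathcal H_{\mathcal E}$ for the spectral subspace of $H$ above the energy $\mathcal E$.

**Theorem 1.2 (Asymptotic Velocities and High-Energy Limits).** *Let $(B,A_0)$ be admissible.*

*1. There is an $\mathcal E_0$ such that the limits*
$$P_\pm\psi=\lim_{t\to\pm\infty}e^{iHt}\Pi e^{-iHt}\psi$$
*exist for $\psi$ with compact energy support in $(\mathcal E_0,\infty)$. For each sign, they define commuting self-adjoint operators on $\mathcal H_{\mathcal E_0}$ with $P_\pm^2=2H$.*

*2. Extend $P_\pm$ by zero. For all $\omega$ and all $y\in\mathbb R^\nu$,*
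$$\operatorname*{s-lim}_{u\to\infty}e^{-iu\omega\cdot x}\,e^{iy\cdot P_+}e^{-iy\cdot P_-}\,e^{iu\omega\cdot x}=e^{i(a_\omega(x+y)-a_\omega(x))}.\tag{1.2}$$

*3. Let $B$ be of medium decay and $A$ of medium range as in [12], and let $S^0$ be the scattering operator for the same $A$ and $A_0=0$. For $\hat\phi\in C_0^\infty$,*
$$\lim_{u\to\infty}u\,e^{-iu\omega\cdot x}(S-S^0)e^{iu\omega\cdot x}\phi=-i\,e^{i\int_{\mathbb R}\omega\cdot A(x+t\omega)dt}\,(X_\omega A_0)\,\phi .$$
*Thus $S$, in a prescribed gauge, determines both $B$ and $A_0$.*

**Definition 1.3 (Scattering Data).** Two admissible pairs have *the same scattering data* if, for some large $\mathcal E$, there is a unitary $U:\mathcal H_{\mathcal E}\to\mathcal H'_{\mathcal E}$ with $UP_+=P_+'U$ and $UP_-=P_-'U$.

Such a $U$ also intertwines $H$ and $H'$. Suppose that complete wave operators exist above $\mathcal E$, ordinary or modified, with $P_\pm\Omega_\pm=\Omega_\pm p$. Then the definition says precisely that $S'=\Theta_+(p)S\,\Theta_-(p)^*$ for some measurable unitary $\Theta_\pm$. Gauge transformations, changes of the modifier, and translations of the fields all preserve the data.

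**Theorem 1.4 (Inverse Scattering).** *Let $(B,A_0)$ and $(B',A_0')$ be admissible pairs with the same scattering data.*

*1. For every $\omega$, $k'_\omega$ is a translate of $k_\omega$. If $B'=B$ and $\omega$ is not transparent, then $X_\omega(A_0'-A_0)=c(\omega)\cdot k_\omega$ for a vector $c(\omega)\perp\omega$.*

*2. Let $\nu=3$, and let $B,B'$ have a decay exponent $\mu>1$. Then $B'=B(\cdot-y)$ for some $y\in\mathbb R^3$. If also $A_0,A_0'$ have a decay exponent $\mu>1$, and at most finitely many directions are transparent for $B$, then $A_0'=A_0(\cdot-y)$.*

*3. Let $\nu=2$ or $3$, and fix a magnetic field $B^0\in C_0^\infty$, $B^0\ne0$. Suppose that for every $x_0$ the data still agree after $B^0(\cdot-x_0)$ is added to $B$ and to $B'$. Then $B'=B$ and $A_0'=A_0$.*

**Proposition 1.5 (Counterexamples).** *1. For $\nu=2,3$ there is a smooth $B=O(|x|^{-1})$ such that the limit $P_+$ exists on no nonzero spectral subspace belonging to a compact subset of $(0,\infty)$.*

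*2. Let $\nu=2$ and $B\in C_0^\infty$. The Schrödinger operators for $(B,-B/2)$ and $(B,B/2)$ have the same scattering data.*

The high-energy method is that of Enss and Weder [8]. Arians [2] applied it to short-range $A$, and Nicoleau [15] solved the inverse problem for smooth $A$ of medium range. Ballesteros and Weder [3] recover $A_0$ in exterior plane domains, assuming $\mu>2$, two derivatives of $B$, and a known long-range part of the gauge. Eskin and Isozaki [9] prove uniqueness from gauge-equivalent scattering matrices for smooth $A=O(|x|^{-1})$. For the direct problem with slowly decaying fields, see [7, 14, 18]. As far as we know, earlier inverse results for $1<\mu\le3/2$ need a differentiable tail and a fixed modifier.

Item 1 of Thm. 1.2 is of a standard type [6], and its proof uses the Morawetz–Lavine multiplier in magnetic form, cf. [10]. Reference scatterers are borrowed from phaseless inverse scattering [16], see also [12, Sec. 6.3]. In tomography, unknown shifts are usually removed by moment conditions, cf. [4]. Our fields need not have moments, and we use John's equation [11] instead.

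**Remark 1.6 (Limitations).** The local condition $A_0\in L^q$ is stronger than the Kato-smallness assumed in [12]. We do not know whether the condition on transparent directions in Thm. 1.4 can be dropped. Nor do we know whether a planar $B$ is determined up to translation without a reference field.

Sec. 2 collects estimates, and Sec. 3 inverts X-ray transforms with unknown shifts. Sec. 4 constructs $P_\pm$. The theorems are completed in Sec. 5, and Prop. 1.5 is proved in Sec. 6.

## 2 Fields and Weights

### 2.1 Choice of Gauge

Solve $\Delta\lambda=\operatorname{div}A$. By elliptic regularity $A-\nabla\lambda\in W^{1,q}_{\rm loc}$, so $\lambda\in C^1$. Our statements are covariant under $e^{i\lambda(x)}$, and we assume $A\in W^{1,q}_{\rm loc}$. Then $C_0^\infty$ is a core for $\Pi^2$ [13], and by (2.1) below also for $H$.

### 2.2 Weights

A *weight* is an even, positive, integrable $w\in C^\infty(\mathbb R)$ that decreases on $[0,\infty)$, dominates a multiple of $(1+|r|)^{-2}$, and has all derivatives $O(w)$. Every bounded, decreasing, integrable $\beta$ is $O(w)$ for some weight: convolve $\beta(|r|)+(1+|r|)^{-2}$ with $1/\cosh r$. Applying this to $\sum_n w(\max(r,R_n))$, with $R_n\to\infty$ rapidly, gives a weight $\tilde w$ with $w/\tilde w\to0$.

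Fix $w$ with $\beta_G=O(w)$ for all fields and potentials $G$ under consideration. Write $w=w(|x|)$ and $\|\psi\|_w=\|w^{1/2}\psi\|$. On unit balls, use Hölder's inequality, the compact embedding $H^1\subset L^{2q/(q-2)}$, and $|\nabla|\psi||\le|\Pi\psi|$. This gives, for every $\varepsilon>0$,
$$\|w^{-1/2}G\psi\|\le\varepsilon\|\Pi\psi\|_w+C_\varepsilon\|\psi\|_w .\tag{2.1}$$

### 2.3 Commutators

Inner products are linear in the second argument. Put $B_{jk}=\partial_jA_k-\partial_kA_j$, so that $[\Pi_j,\Pi_k]=iB_{jk}$. The following identities are computed on $C_0^\infty$ and extend to $D(H)$ by (2.1). The force is the form
$$\begin{aligned}\mathfrak f_j(\xi,\psi)&:=i\langle H\xi,\Pi_j\psi\rangle-i\langle\Pi_j\xi,H\psi\rangle\\&=\tfrac12\sum_k\big(\langle B_{jk}\xi,\Pi_k\psi\rangle+\langle\Pi_k\xi,B_{jk}\psi\rangle\big)+i\langle V\xi,\Pi_j\psi\rangle-i\langle\Pi_j\xi,V\psi\rangle .\end{aligned}\tag{2.2}$$
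In particular,
$$|\mathfrak f(\xi,\psi)|\le C(\|\xi\|_w+\|\Pi\xi\|_w)(\|\psi\|_w+\|\Pi\psi\|_w).\tag{2.3}$$

Let $\rho$ be radial with $\rho'(r)=\int_0^rw\big/\int_0^\infty w$. Then $|\nabla\rho|\le1$, $\nabla^2\rho\ge cw$, and $\Delta^2\rho=O(w)$. For $M=\frac12(\nabla\rho\cdot\Pi+\Pi\cdot\nabla\rho)$ we have
$$\begin{aligned}2\operatorname{Im}\langle M\psi,H\psi\rangle={}&\langle\Pi\psi,\nabla^2\rho\,\Pi\psi\rangle-\tfrac14\langle\psi,\Delta^2\rho\,\psi\rangle\\&+\operatorname{Re}\sum_{j,k}\langle\partial_j\rho\,B_{jk}\psi,\Pi_k\psi\rangle+2\operatorname{Im}\langle M\psi,V\psi\rangle .\end{aligned}$$
By (2.1), there is a $c_0>0$ with
$$2\operatorname{Im}\langle M\psi,H\psi\rangle\ge c_0\|\Pi\psi\|_w^2-C\|\psi\|_w^2.\tag{2.4}$$
Along a trajectory of bounded energy, the left side is the time derivative of $\langle\psi,M\psi\rangle$.

## 3 Inversion of Shifted X-Ray Transforms

In this section $B,B'$ are magnetic fields and $W$ is a scalar function, all of integrable decay. Convolving everything with a Gaussian affects neither hypotheses nor conclusions. So all functions are smooth, and their derivatives have the same decay. The X-ray transforms are functions on $\omega^\perp$. They vanish at infinity with all derivatives, and they are continuous in $\omega$. Two facts will be used.

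**(a)** No homogeneous polynomial $P(\partial)\ne0$ annihilates a nonzero X-ray transform. Indeed, $\dim\omega^\perp\le2$, so $P$ is a product of linear forms. A real form gives constancy along lines, and a form with non-real ratio of coefficients is covered by Liouville's Theorem.

**(b)** For $\nu=3$, a unit vector $e$, and $\varphi\in C_0^\infty(\mathbb R^3\setminus\mathbb Re)$,
$$\langle\hat f,\varphi\rangle=\tfrac12\int_{\omega\perp e}\big\langle\widehat{X_\omega f},\,|\xi\times e|\,\varphi|_{\omega^\perp}\big\rangle\,d\omega .$$
For $\nu=2$, use the factor $|\xi|$ and all $\omega$. This is the Fourier slice formula for compactly supported $f$, and it extends by dominated convergence. Note that $k_\omega$ determines $X_\omega(e\cdot B)$ when $\omega\perp e$. Hence $k_\omega=0$ for all $\omega$ implies $B=0$, and $X_\omega W=0$ for all $\omega$ implies $W=0$.

**Proposition 3.1 (Unknown Shifts).** *Let $\nu=3$, and let $B,B',W$ have a decay exponent $\mu>1$. Let $\mathcal O$ be the open set of directions that are not transparent for $B$.*

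*1. If $k'_\omega=k_\omega(\cdot-y(\omega))$ for all $\omega$, then $B'$ is a translate of $B$.*

*2. If $S^2\setminus\mathcal O$ is finite and $X_\omega W=c(\omega)\cdot k_\omega$ on $\mathcal O$, then $W=0$.*

We normalize $y(\omega),c(\omega)\perp\omega$. They are then unique on $\mathcal O$, with $y$ even and $c$ odd.

### 3.1 Regularity of the Shifts

We first show that $y$, respectively $c$, is $C^1$ on $\mathcal O$. Decrease $\mu$ so that $\kappa=\mu-1\in(0,1)$ is irrational. After a rotation, write the directions locally as $(v,1)$ with $v\in\mathbb R^2$, and put
$$Xf(v,x)=\int f(x+tv,t)\,dt,\qquad x\in\mathbb R^2 .$$
This function and its $x$-derivatives are $\kappa$-Hölder in $v$, uniformly in $x$, because
$$\int\min(1,\delta|t|)(1+|t|)^{-\mu}dt=O(\delta^\kappa).$$
John's equation $LXf=0$, with $L=\partial_{v_1}\partial_{x_2}-\partial_{v_2}\partial_{x_1}$, holds as a distribution, by approximating $f$ with compactly supported functions.

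Let $g(v,x)$ consist of the first two components of $X((v,1)\times B)$. It is a gradient in $x$. Since the factor $(v,1)$ is affine in $v$, we have $L^2g=0$. The two hypotheses become
$$g'(v,x)=g(v,x-\zeta(v)),\qquad\text{respectively}\qquad XW(v,x)=\zeta(v)\cdot g(v,x).$$

In the first case $\zeta$ is continuous: it is locally bounded since $g$ decays in $x$ and $g'\neq0$, and it is unique. By (a), $\partial_{x_1}g$ and $\partial_{x_2}g$ are linearly independent functions of $x$, and so are $g_1$ and $g_2$. Solving for $\zeta$ shows $\zeta\in C^\kappa$ in both cases.

Suppose $\zeta\in C^\alpha$ with $\kappa\le\alpha<1$. For a fixed point $b$, consider
$$g(v,x)-g'(v,x+\zeta(b)),\qquad\text{respectively}\qquad\nabla_x\big(XW-\zeta(b)\cdot g\big)(v,x).$$
This function is annihilated by $L^2$. For $|v-b|=O(\delta)$ it equals
$$\big((\zeta(v)-\zeta(b))\cdot\nabla_x\big)g(b,x)+O(\delta^{\alpha+\kappa}),$$
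and this expansion may be differentiated in $x$.

Let $\varrho$ be any test function, $\varrho_\delta=\delta^{-2}\varrho(\cdot/\delta)$, and $\zeta^\delta=\zeta*\varrho_\delta$. Testing the equation with $\varrho_\delta(b-v)$ gives $P(\partial_x)g(b,\cdot)=O(\delta^{\alpha+\kappa-2})$ for the cubic form
$$P(\eta)=(\eta_2\partial_1-\eta_1\partial_2)^2(\eta\cdot\zeta^\delta)(b).$$
By (a) and compactness, the four coefficients of $P$ are $O(\delta^{\alpha+\kappa-2})$, locally uniformly in $b$. They are
$$\partial_2^2\zeta_1^\delta,\qquad\partial_2^2\zeta_2^\delta-2\partial_1\partial_2\zeta_1^\delta,\qquad\partial_1^2\zeta_1^\delta-2\partial_1\partial_2\zeta_2^\delta,\qquad\partial_1^2\zeta_2^\delta .$$
Every third derivative of $\zeta^\delta$ is a linear combination of first derivatives of these. As $\varrho$ is arbitrary, $\nabla^3\zeta^\delta=O(\delta^{\alpha+\kappa-3})$.

Now take $\varrho$ with integral one and vanishing first and second moments. Then $\varrho-\varrho_2$ is a sum of third derivatives of test functions. So $\zeta^\delta-\zeta^{2\delta}=O(\delta^{\alpha+\kappa})$, with gradient $O(\delta^{\alpha+\kappa-1})$. Summing over dyadic $\delta$ gives $\zeta\in C^{\alpha+\kappa}$ if $\alpha+\kappa<1$, and $\zeta\in C^1$ if $\alpha+\kappa>1$. Finitely many steps prove the claim.

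### 3.2 Proof of Proposition 3.1

Since $\mu>1$, the distributions $\hat B,\hat B',\hat W$ lie in $H^{-s}$ for some $s<1/2$. They can be multiplied locally by $C^1$-functions. Moreover:

**(c)** An element of $H^{-s}$ vanishes wherever its support lies in a $C^1$-surface. Indeed, a local cutoff to the $\delta$-neighborhood of the surface has $H^s$-norm $O(\delta^{1/2-s})$.

For a unit vector $e$ put $\omega_e(\xi)=e\times\xi/|e\times\xi|$. On the open set where $\omega_e\in\mathcal O$, the two hypotheses give
$$e\cdot\hat B'=m_e\;e\cdot\hat B,\qquad m_e=e^{-i\xi\cdot y(\omega_e)},\tag{3.1}$$
$$\hat W=n_e\;e\cdot\hat B,\qquad n_e=\frac{\xi\cdot c(\omega_e)}{|e\times\xi|}.\tag{3.2}$$
For (3.2) we used $\xi\cdot\hat B=0$ and $c\times\omega_e\equiv n_ee$ modulo $\xi$. To derive these identities from (b), approximate $y$ or $c$ in $C^1$ by smooth functions. The left side of (b) converges in the $H^s$-pairing. The right side converges because the multipliers are smooth along each half-plane.

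**1.** Put $\Sigma=\operatorname{supp}\hat B\setminus\{0\}$. We claim:
$$\text{for }\xi_0\in\Sigma,\ \text{the number }\xi_0\cdot y(\omega)\text{ is the same for all }\omega\in\mathcal O\cap\xi_0^\perp.\tag{3.3}$$

Take four pairwise nonparallel $\omega_j\in\mathcal O\cap\xi_0^\perp$, and unit vectors $e_j\perp\xi_0$ with $\omega_{e_j}(\xi_0)=\omega_j$. Near $\xi_0$, expand $\hat B$ and $\hat B'$ in a smooth orthonormal frame of $\xi^\perp$, homogeneous of degree zero. Let $(\alpha_j,\beta_j)$ be the components of $e_j$ in this frame.

Then (3.1) is a homogeneous $4\times4$ system with rows $(\alpha_j,\beta_j,m_j\alpha_j,m_j\beta_j)$, where $m_j=m_{e_j}$. Its determinant $\Delta$ satisfies $\Delta\hat B=0$, so $\Delta$ vanishes on $\Sigma$ near $\xi_0$.

All radial derivatives $\partial_r^n\Delta$ are $C^1$. If $\partial_r^n\Delta$ vanishes on $\Sigma$, so does $\partial_r^{n+1}\Delta$; otherwise $\Sigma$ would lie locally in a $C^1$-surface, contrary to (c). By analyticity in $r$, $\Delta(r\xi_0)=0$ for all $r>0$.

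Laplace expansion gives
$$\Delta=d_1(m_1m_2+m_3m_4)+d_2(m_1m_3+m_2m_4)+d_3(m_1m_4+m_2m_3),$$
where the $d_i$ are nonzero and constant on the ray. With $\varphi_j=\xi_0\cdot y(\omega_j)$ we obtain $\sum d_i\cos r\theta_i\equiv0$, where
$$2\theta_1=\varphi_1+\varphi_2-\varphi_3-\varphi_4,\qquad2\theta_2=\varphi_1-\varphi_2+\varphi_3-\varphi_4,\qquad2\theta_3=\varphi_1-\varphi_2-\varphi_3+\varphi_4 .$$
This forces $|\theta_1|=|\theta_2|=|\theta_3|$. Hence $(\varphi_2-\varphi_3)(\varphi_1-\varphi_4)=\theta_1^2-\theta_2^2=0$. Letting $\omega_2\to\omega_1$ and $\omega_3\to\omega_4$ proves (3.3).

For $\omega\in\mathcal O$, the support of $\hat k_\omega$ lies in $\Sigma\cup\{0\}$. By (a) it is not contained in finitely many lines through $0$. In the coordinates of Sec. 3.1, (3.3) therefore shows that the quadratic form $(\eta_2\partial_1-\eta_1\partial_2)(\eta\cdot\zeta)(v)$ vanishes on infinitely many lines. Thus
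$$\partial_2\zeta_1=\partial_1\zeta_2=0,\qquad\partial_1\zeta_1=\partial_2\zeta_2,$$
and locally $\zeta(v)=(y_1,y_2)-y_3v$ with constants $y_j$. So on each component $\mathcal C$ of $\mathcal O$ there is a fixed vector $y_{\mathcal C}$ with $y(\omega)\equiv y_{\mathcal C}$ modulo $\omega$.

It remains to compare two components. Let $N_{\mathcal C}$ be the open set of $\xi\ne0$ orthogonal to some $\omega\in\mathcal C$. It meets $\Sigma$. If $N_{\mathcal C}\cap N_{\mathcal C'}$ meets $\Sigma$, then $\xi\cdot(y_{\mathcal C}-y_{\mathcal C'})=0$ there by (3.3), so $y_{\mathcal C}=y_{\mathcal C'}$ by (c).

In general, note that $e\cdot\hat B$ vanishes on $N_{\mathcal C}$ for at most one direction $\pm e$. Otherwise $\hat B$ would be parallel to a fixed vector there, and $\xi\cdot\hat B=0$ would confine its support to a plane. So we can choose $e$ parallel to a point of $\Sigma\cap N_{\mathcal C'}$ with $e\cdot\hat B\ne0$ on $N_{\mathcal C}$. By (b) and (c), there is an $\omega''\perp e$ such that $\operatorname{supp}\hat k_{\omega''}$ meets $N_{\mathcal C}$. For its component $\mathcal C''$, the set $N_{\mathcal C''}$ meets both $\Sigma\cap N_{\mathcal C}$ and $\Sigma\cap N_{\mathcal C'}$.

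Hence all $y_{\mathcal C}$ equal one vector $y$. Then $k'_\omega=k_\omega(\cdot-y)$ for every $\omega$, and (b) gives $B'=B(\cdot-y)$.

**2.** Let $N$ be the set of $\xi\neq0$ that are orthogonal to no transparent direction, and let $\xi_0\in N\cap\operatorname{supp}\hat W$. On the circle $e\perp\xi_0$, the function $n_e(\xi_0)$ is continuous and odd in $e$, so it vanishes at some $e$.

Suppose it is not identically zero. Write this $e$ as $t_1e_1+t_2e_2$ with $n_{e_j}(\xi_0)\ne0$. By (3.2),
$$\big(1-n_e(t_1/n_{e_1}+t_2/n_{e_2})\big)\hat W=0$$
near $\xi_0$. The factor equals $1$ at $\xi_0$, a contradiction.

So every $n_e$ vanishes on $N\cap\operatorname{supp}\hat W$. Where $n_e\ne0$, we have $\hat W=0$ and hence $e\cdot\hat B=0$. Thus $n_e$ vanishes on the support of $e\cdot\hat B$ in $N\setminus\mathbb Re$. The truncations $\operatorname{sign}(n_e)(|n_e|-\delta)_+$ vanish near this support and converge to $n_e$ in $H^1_{\rm loc}$. So $\hat W=0$ on $N$. Its support lies in finitely many planes, and $W=0$ by (c). ∎

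### 3.3 A Movable Reference Field

**Proposition 3.2 (Reference Field).** *Let $\nu=2$ or $3$, and let $k^0_\omega$ belong to the field $B^0$ of Thm. 1.4.*

*1. If $k'_\omega+k^0_\omega(\cdot-s)$ is a translate of $k_\omega+k^0_\omega(\cdot-s)$ for all $\omega$ and $s$, then $B'=B$.*

*2. If $X_\omega W=c\cdot(k_\omega+k^0_\omega(\cdot-s))$ for some $c=c(\omega,s)\perp\omega$ whenever the bracket is not identically zero, then $W=0$.*

**Proof:** As $\hat B^0$ is analytic, $k^0_\omega\not\equiv0$ on a dense set of $\omega$. By (b) and continuity it suffices to treat these directions. Drop the index $\omega$, and let $s\to\infty$ in $\omega^\perp$.

1\. We have $k'+k^0(\cdot-s)=k(\cdot-y_s)+k^0(\cdot-s-y_s)$. Suppose $y_s\to\infty$ along a sequence. Near $s+y_s$, only $k'$ can balance the last term, so $s+y_s$ is bounded. Near $s$, only $k(\cdot-y_s)$ can balance $k^0(\cdot-s)$, so $s-y_s$ is bounded. This is impossible.

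So $y_s\to y$ along a sequence. Near $s$ we find $k^0=k^0(\cdot-y)$, hence $y=0$. Near the origin we then find $k'=k$.

2\. Near $s$, both $X_\omega W$ and $k$ tend to zero. The components of $k^0$ in $\omega^\perp$ are linearly independent by (a). So $c\to0$, and $X_\omega W=0$. ∎

## 4 The Direct Problem of Scattering Theory

### 4.1 Resolvent Estimate

**Lemma 4.1 (Resolvent Bound).** *There is an $\mathcal E_0\ge1$ such that for $\lambda\ge\mathcal E_0$, $0<|\delta|\le1$, and $\psi\in D(H)$,*
$$\sqrt\lambda\,\|\psi\|_w+\|\Pi\psi\|_w\le C\|w^{-1/2}(H-\lambda-i\delta)\psi\| .$$

**Proof:** Put $f=(H-\lambda-i\delta)\psi$ and $n=\|w^{-1/2}f\|$. The imaginary and real parts of $\langle\psi,f\rangle$ give
$$|\delta|\,\|\psi\|^2\le n\|\psi\|_w,\qquad\|\Pi\psi\|^2\le C(\lambda\|\psi\|^2+n\|\psi\|_w).$$
Hence $|\delta\langle\psi,M\psi\rangle|\le C\sqrt\lambda\,n\|\psi\|_w$, and (2.4) yields
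$$\|\Pi\psi\|_w^2\le C\|\psi\|_w^2+Cn\big(\|\Pi\psi\|_w+\sqrt\lambda\|\psi\|_w\big).$$
The real part of $\langle w\psi,f\rangle$ gives
$$\lambda\|\psi\|_w^2\le C\big(\|\Pi\psi\|_w^2+\|\psi\|_w^2+n\|\psi\|_w\big).$$
For large $\lambda$ these two inequalities imply the claim. ∎

Thus $H$ is absolutely continuous above $\mathcal E_0$. Let $\psi(t)=e^{-iHt}\psi$ have its energy in $[\lambda,4\lambda]$, $\lambda>\mathcal E_0$. Then
$$\int_{\mathbb R}\big(\lambda\|\psi(t)\|_w^2+\|\Pi\psi(t)\|_w^2\big)dt\le C\sqrt\lambda\,\|\psi\|^2.\tag{4.1}$$
The first term is Kato's smoothness theorem [17, Thms. XIII.25, XIII.30], which bounds the integral of $\|\psi(t)\|_w^2$ by a constant times the supremum of $\|w^{1/2}(H-z)^{-1}w^{1/2}\|\,\|\psi\|^2$ over that energy range. The second term follows by integrating (2.4) in time. The integrand is uniformly continuous, so it tends to zero as $t\to\pm\infty$.

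### 4.2 Existence of Asymptotic Velocities

Let $\psi$ have compact energy support in $(\mathcal E_0,\infty)$. Choose $\chi\in C_0^\infty((\mathcal E_0,\infty))$ equal to one on that support. We have $\frac d{dt}\langle\xi(t),\Pi\psi(t)\rangle=\mathfrak f(\xi(t),\psi(t))$. So by (2.3) and (4.1), $\chi(H)e^{iHt}\Pi\psi(t)$ converges in norm.

For $R(z)=(H-z)^{-1}$ we have $\langle\xi,[R(z),\Pi]\psi\rangle=i\,\mathfrak f(R(\bar z)\xi,R(z)\psi)$. Therefore $[R(z),\Pi]\psi(t)\to0$. Approximating $\chi$ uniformly by linear combinations of resolvents gives $(1-\chi(H))\Pi\psi(t)\to0$. So $P_\pm\psi$ exists.

The operators $P_\pm$ are symmetric, commute with $e^{iHt}$, and are bounded on bounded energy intervals. Since $V\psi(t)\to0$ and $B\psi(t)\to0$, we get $P_\pm^2=2H$, and the components commute. This proves item 1 of Thm. 1.2. ∎

### 4.3 Change of the Potential

Let $H'=H+W$ with the same $A$ and with $W$ of integrable decay. By (2.1) and (4.1), $|W|^{1/2}$ is locally smooth for both operators at high energies. The Kato–Lavine Theorem [17, Thm. XIII.31] then gives unitary wave operators
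$$\Gamma_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{iH't}e^{-iHt}:\ \mathcal H_{\mathcal E}\to\mathcal H'_{\mathcal E}$$
for large $\mathcal E$. They satisfy $P'_\pm\Gamma_\pm=\Gamma_\pm P_\pm$, because $\Pi$ is bounded along trajectories of bounded energy, so that matrix elements of $\Pi$ along asymptotic trajectories have the same limits. We put $S_r=\Gamma_+^*\Gamma_-$.

## 5 High-Energy Limit and Inverse Scattering

Fix $\omega$, and conjugate all operators with $e^{iu\omega\cdot x}$. Then $\Pi$ becomes $\Pi+u\omega$, and $H$ becomes $u^2/2+uH_u$ with
$$H_u=\omega\cdot\Pi+H/u .$$
From now on $\psi(t)=e^{-iH_ut}\psi$. Let $E_u$ be the spectral projection of $H_u$ for $[-u/4,u/2]$, which corresponds to the energies $[u^2/4,u^2]$. On its range, $P_\pm$ becomes $u\omega+Q_\pm$, where
$$Q_\pm=\lim_{t\to\pm\infty}e^{iH_ut}\Pi e^{-iH_ut}$$
depends on $u$. Operators on $\operatorname{Ran}E_u$ are extended by zero.

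On the core $C_0^\infty$, and hence in the strong resolvent sense, $H_u\to\omega\cdot\Pi$. The limiting dynamics transforms $G(x)$ into $G(x+t\omega)$.

For $\phi\in C_0^\infty$ put $\phi_u=E_u\phi$. Then $\phi_u\to\phi$ and $\Pi\phi_u\to\Pi\phi$. Indeed, $\eta=\phi-\phi_u$ satisfies $H_u\eta\to0$, $u\|\eta\|\le4\|H_u\eta\|$, and $\|\Pi\eta\|^2\le C(u\|\eta\|\|H_u\eta\|+u^2\|\eta\|^2)$.

### 5.1 Uniform Estimates

Write
$$N_u(\xi)=\|\xi\|_w+u^{-1}\|\Pi\xi\|_w,\qquad[\psi]_0^2=\int\|\psi(t)\|_w^2dt,\qquad[\psi]_1^2=\int\|\Pi\psi(t)\|_w^2dt .$$
For $\tau\in[-u/4,u/2]$, $0<|\delta|\le1/u$, and $\psi\in\operatorname{Ran}E_u$, Sec. 4.1 gives
$$N_u(\xi)\le C\|w^{-1/2}(H_u-\tau-i\delta)\xi\|,\qquad\int N_u(\psi(t))^2dt\le C\|\psi\|^2.\tag{5.1}$$
By Stone's formula, the spectral measure of $\phi_u$ has a density bounded uniformly in $u$.

The force is now $\mathfrak f_u(\xi,\psi)=\langle\xi,(\omega\times B)\psi\rangle+u^{-1}\mathfrak f(\xi,\psi)$. By (2.1) and (2.2), for $u\ge u(\varepsilon)$,
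$$|\mathfrak f_u(\xi,\psi)|\le N_u(\xi)\big(\varepsilon\|\Pi\psi\|_w+C_\varepsilon\|\psi\|_w\big).\tag{5.2}$$
For $\xi,\psi\in\operatorname{Ran}E_u$ we have
$$\langle\xi,Q_\pm\psi\rangle=\langle\xi,\Pi\psi\rangle+\int_0^{\pm\infty}\mathfrak f_u(\xi(t),\psi(t))\,dt.\tag{5.3}$$
It follows that
$$\|Q_\pm\psi-E_u\Pi\psi\|\le\varepsilon[\psi]_1+C_\varepsilon[\psi]_0 .\tag{5.4}$$

**Lemma 5.1 (Velocity Bounds).** *For large $u$ and $\psi\in\operatorname{Ran}E_u$,*
$$[\psi]_1+\|Q_\mp\psi\|\le C(\|Q_\pm\psi\|+\|\psi\|),\qquad\|Q_\pm\psi\|\le C(\|\Pi\psi\|+\|\psi\|).$$

**Proof:** By (5.4) it suffices to bound $[\psi]_1$. We use $Q_-$; the other sign is analogous. Put $\chi(t)=\Pi\psi(t)-(Q_-\psi)(t)$. For $\eta\in C_0^\infty(\mathbb R\times\mathbb R^\nu)$,
$$\langle\eta(t),\chi(t)\rangle=\int_{-\infty}^t\mathfrak f_u\big(e^{iH_u(t-s)}\eta(t),\psi(s)\big)ds$$
as an improper integral. Abel summation gives
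$$\int\langle\eta(t),\chi(t)\rangle dt=\lim_{\delta\downarrow0}\int\mathfrak f_u(\xi_\delta(s),\psi(s))\,ds,\qquad\xi_\delta(s)=\int_s^\infty e^{(iH_u-\delta)(t-s)}\eta(t)\,dt .$$
The time Fourier transform of $\xi_\delta$ is a resolvent of $H_u$ applied to that of $\eta$. Only the frequencies $\tau\in[-u/4,u/2]$ occur in $\psi(s)$. By Plancherel, (5.1), and (5.2), the integral is at most
$$C\|w^{-1/2}\eta\|_{L^2(dt\,dx)}\big(\varepsilon[\psi]_1+C_\varepsilon[\psi]_0\big).$$
Hence $[\psi]_1\le C\|Q_-\psi\|+C\varepsilon[\psi]_1+C_\varepsilon'\|\psi\|$. Since $[\psi]_1$ is finite by (5.1), the middle term can be absorbed. ∎

Consider a bounded family $\psi_u\in\operatorname{Ran}E_u$, along a sequence $u\to\infty$.

- It is *collimated* if $\|Q_-\psi_u\|$ is bounded. By Lemma 5.1, $Q_+$ may be used instead, $[\psi_u]_1$ is then bounded, and $\phi_u$ is an example.
- It is *negligible* if its spectral densities are uniformly bounded, and $\vartheta_u(H_u)\psi_u\to0$ weakly for all uniformly bounded Borel functions $\vartheta_u$.

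Negligibility is preserved by uniformly bounded operators that commute with $H_u$ and have strongly convergent adjoints.

**Lemma 5.2 (Collimated Families).** *Let $\psi_u$ be collimated.*

*1. If $\psi_u\to\psi$, then $w^{-1/2}G\psi_u(t)\to w^{-1/2}Ge^{-i\omega\cdot\Pi t}\psi$ in $L^2(dt\,dx)$ whenever $\beta_G=O(w)$.*

*2. If $\psi_u$ is negligible, then $[\psi_u]_0\to0$, and consequently $(Q_+-Q_-)\psi_u\to0$.*

**Proof:** 1. By (2.1) and the bound on $[\psi_u]_1$, it suffices to take $G=w$. Convergence on bounded time intervals is clear. By (5.1) and density, we need only control the tails for $\psi_u=\phi_u$ with $\|\phi\|=1$. Put
$$\gamma_u(t)=\operatorname{Re}\langle\phi_u(t),\nabla\rho\cdot(\omega+\Pi/u)\phi_u(t)\rangle .$$
By (2.4),
$$\gamma_u'(t)\ge\tfrac{c_0}2\|\phi_u(t)\|_w^2-Cu^{-2}\big(\|\Pi\phi_u(t)\|_w^2+\|\phi_u(t)\|_w^2\big),$$
and the last term has integral $O(u^{-2})$. Also $\limsup_{t\to\infty}\gamma_u(t)\le1+\|Q_+\phi_u\|/u$. Since $\Pi E_u/u$ is bounded and tends to zero strongly, $\gamma_u(T)\to\langle\phi,\omega\cdot\nabla\rho(x+T\omega)\phi\rangle$. Thus
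$$\limsup_{u\to\infty}\frac{c_0}2\int_T^\infty\|\phi_u(t)\|_w^2dt\le1-\langle\phi,\omega\cdot\nabla\rho(x+T\omega)\phi\rangle .$$
The right side tends to zero as $T\to\infty$. Negative times are analogous.

2\. Take a weight $\tilde w$ with $w/\tilde w\to0$. By Rellich's Theorem, for each $\varepsilon$ there are finitely many $\eta_j\in C_0^\infty$ with
$$\|\psi\|_w^2\le\varepsilon\big(\|\psi\|_{\tilde w}^2+\|\Pi\psi\|_{\tilde w}^2\big)+\sum_j|\langle\eta_j,\psi\rangle|^2 .$$
Along $\psi_u(t)$, the bracket has a bounded time integral, by Lemma 5.1 for $\tilde w$.

Write $\langle\eta_j,\psi_u(t)\rangle=\int e^{-i\tau t}m_u(\tau)d\tau$. The densities $m_u$ are uniformly bounded, by the Cauchy–Schwarz inequality for spectral measures. So
$$\int|\langle\eta_j,\psi_u(t)\rangle|^2dt=2\pi\langle\eta_j,\overline{m_u}(H_u)\psi_u\rangle\to0 .$$
The last assertion follows from (5.4). ∎

### 5.2 High-Energy Limit of the Velocities

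Put $b_\pm(x)=\int_0^{\pm\infty}\omega\times B(x+t\omega)dt$, which is in $L^q_{\rm loc}$. Then $\operatorname{curl}b_\pm=B$, so $A-b_\pm=\nabla\lambda_\pm$ with $\lambda_\pm\in W^{1,q}_{\rm loc}$. Define
$$Q_\pm^\infty=\Pi+b_\pm=e^{i\lambda_\pm}p\,e^{-i\lambda_\pm}.$$
Each $y\cdot Q^\infty_\pm$ has the core $C_0^\infty$. Since $b_+-b_-=k_\omega$, we may take $a_\omega=\lambda_--\lambda_+$.

Let $\xi_u$ be collimated and converge weakly to $\xi$. Then $w^{1/2}\xi_u(t)$ converges weakly in $L^2(dt\,dx)$. In (5.3) with $\psi=\phi_u$, the contribution of $u^{-1}\mathfrak f$ is $O(1/u)$ by (2.3). Lemma 5.2 gives
$$\langle\xi_u,Q_\pm\phi_u\rangle\to\langle\xi,Q^\infty_\pm\phi\rangle.\tag{5.5}$$

Apply this to the collimated family $\xi_u=(y\cdot Q_\pm-z)^{-1}\eta_u$, with $\eta\in C_0^\infty$ and $z\notin\mathbb R$. Each weak limit $\xi$ satisfies $\langle\xi,(y\cdot Q_\pm^\infty-\bar z)\phi\rangle=\langle\eta,\phi\rangle$. So the resolvents converge weakly, hence strongly, and
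$$e^{iy\cdot Q_\pm}\to e^{iy\cdot Q_\pm^\infty}=e^{i(\lambda_\pm(x)-\lambda_\pm(x+y))}e^{iy\cdot p}\quad\text{strongly}.\tag{5.6}$$
This proves (1.2). ∎

### 5.3 High-Energy Limit of the Relative Scattering Operator

In the situation of Sec. 4.3, for $\psi\in\operatorname{Ran}E_u$,
$$u(\Gamma_\pm-E_u')\psi=i\int_0^{\pm\infty}E_u'e^{iH'_ut}\,W\psi(t)\,dt .$$
By (5.1), the maps $f\mapsto\int E'_ue^{iH'_ut}w^{1/2}f(t)dt$ are uniformly bounded on $L^2(dt\,dx)$. They converge strongly, as one sees on functions of compact support in $t$.

Hence $\Gamma_\pm$, $S_r$, and their adjoints tend to $1$ strongly. Put $T=u(S_r-1)=\Gamma_+^*\,u(\Gamma_--\Gamma_+)$. Then $T^*=-S_r^*T$, and
$$\|T^*\psi\|=\|T\psi\|\le\varepsilon[\psi]_1+C_\varepsilon[\psi]_0.\tag{5.7}$$
For collimated $\psi_u\to\psi$, Lemma 5.2 gives
$$T\psi_u\to-i(X_\omega W)\psi,\qquad T^*\psi_u\to i(X_\omega W)\psi.\tag{5.8}$$

**Proof of Thm. 1.2, item 3:** Take $H$ with zero electrostatic potential, and $W=A_0$. Let $\Omega^0_\pm$ be the ordinary wave operators of $H$. By the chain rule, $u(S-S^0)=\Omega_+^{0*}T\,\Omega_-^0$ at high energies.

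Jung [12, Sec. 5.1] proves that the conjugated $\Omega^0_\pm$ converge strongly to $\exp\{-i\int_0^{\pm\infty}\omega\cdot A(x+t\omega)dt\}$, and that the adjoints converge too. His gauge transformation formula carries this to every medium-range gauge.

Since $A\to0$ at infinity, $\Omega_-^{0*}P_-\Omega^0_-=p$ before conjugation. Together with $P_-^2=2H$, this gives $\|Q_-\Omega_-^0\phi\|=\|p\phi\|$ after conjugation. So $\Omega^0_-\phi$ is collimated, and (5.8) applies. ∎

### 5.4 Determination of $B$

We prove the first assertion of Thm. 1.4, item 1. By symmetry we may assume $k_\omega\not\equiv0$. Choose $\phi\in C_0^\infty$ with $k_\omega\phi\ne0$.

The family $U\phi_u$ is collimated for $H'$ and has bounded spectral densities. By (5.5), $(Q'_+-Q'_-)U\phi_u=U(Q_+-Q_-)\phi_u$ does not tend to zero. By Lemma 5.2, $U\phi_u$ is not negligible. So there are uniformly bounded functions $\vartheta_u$ such that, along a sequence, $\vartheta_u(H'_u)UE_u$ converges weakly to an operator $Y\ne0$.

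These operators intertwine $Q_\pm$ with $Q'_\pm$. By (5.6),
$$Yf_y=f'_yY,\qquad Y\overline{f_y}=\overline{f'_y}\,Y,\qquad f_y(x)=e^{i(a_\omega(x+y)-a_\omega(x))}.$$

Let $x_0$ be in the support of some $Y\psi\ne0$. For a finite set of $y$, put
$$h=\sum|f_y-f'_y(x_0)|^2,\qquad h'=\sum|f'_y-f'_y(x_0)|^2 .$$
Then $e^{-sh'}Y\psi=Ye^{-sh}\psi$ for $s>0$. As $h'$ is continuous and $h'(x_0)=0$, the left side does not decay exponentially in $s$. So $\inf h=0$. Thus there are $x_n\in\omega^\perp$ with $f_y(x_n)\to f'_y(x_0)$ for all rational $y$.

If a subsequence converges to a point $x_*$, continuity gives
$$a_\omega(x_*+y)-a_\omega(x_*)=a'_\omega(x_0+y)-a'_\omega(x_0)\qquad\text{for all }y,$$
and $k'_\omega$ is a translate of $k_\omega$.

Otherwise $x_n\to\infty$, and $f_y(x_n)\to1$ by Morrey's inequality. Then $a'_\omega$ is constant, and $Y(f_y-1)=0$ for all $y$. Since $a_\omega$ is not constant, the open sets $\{f_y\ne1\}$ cover $\mathbb R^\nu$. So $Y=0$, a contradiction. ∎

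### 5.5 Determination of $A_0$

Now let $B'=B$, $A'=A$, and $k_\omega\not\equiv0$. Put $W=A_0'-A_0$ and $h=X_\omega W$. The unitary $\Theta=\Gamma_-^*U$ commutes with $H_u$ and $Q_-$, and
$$\Theta Q_+\Theta^*=S_r^*Q_+S_r .$$
So the perturbation of $Q_+$ by $S_r$, which is of order $1/u$, cannot move the spectrum of any operator built from $Q_+$ and $Q_-$. We turn this into a condition on $h$.

*Step 1: the operators.* For $y,y'\in\mathbb R^\nu$ put
$$f^u=e^{iy'\cdot Q_-}e^{i(y-y')\cdot Q_+}e^{-iy\cdot Q_-},$$
$$d^u=u(\Theta f^u\Theta^*-f^u)=e^{iy'\cdot Q_-}\big(T^*e^{i(y-y')\cdot Q_+}S_r+e^{i(y-y')\cdot Q_+}T\big)e^{-iy\cdot Q_-}.$$
By Lemma 5.1 and Sec. 4.3, the unitary factors preserve collimation, uniformly in $y,y'$. So $d^u$ is uniformly bounded on a collimated family, by (5.7). On convergent collimated families, (5.6) and (5.8) show that $f^u$ and $d^u$ tend to multiplication by
$$F(x)=e^{i(a_\omega(x+y)-a_\omega(x+y'))},\qquad D(x)=-i\big(h(x+y)-h(x+y')\big)F(x).$$
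On negligible collimated families, both $d^u$ and $f^u-1$ tend to zero. This follows from Lemma 5.2, (5.7), and Duhamel's formula for the difference of the groups generated by $Q_+$ and $Q_-$.

Let $dm$ be a Gaussian probability measure in $(y,y')$. Regard $F(x)$ and $D(x)$ as elements of $\mathcal K=L^2(dm)$, with the real inner product $(\eta,\eta')=\operatorname{Re}\int\bar\eta\eta'dm$. Both are bounded and continuous in $x$, and $F\to1$ at infinity in $\omega^\perp$.

Fix $\eta\in\mathcal K$ and $g\in C_0^\infty(\mathbb R^\nu,[0,1])$. Define
$$Z_u=g(Q_-)\operatorname{Re}\Big(\int\bar\eta\,(f^u-1)\,dm\Big)g(Q_-),\qquad Z^1_u=u(\Theta Z_u\Theta^*-Z_u),$$
where $\operatorname{Re}$ denotes the self-adjoint part. Taking adjoints of $f^u$ or $d^u$ only interchanges $y$ and $y'$. So $Z_u$ and $Z_u^1$ are uniformly bounded, commute with $H_u$, and tend to zero on negligible families. They converge strongly to $g\Phi g$ and $g\Phi^1g$, where $g=g(Q^\infty_-)$ and
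$$\Phi(x)=(\eta,F(x)-1),\qquad\Phi^1(x)=(\eta,D(x)).$$

*Step 2: an inequality.* We claim that for every $s>0$,
$$\sup\Phi\le\max\{0,\ \sup(\Phi-s\Phi^1)\}.\tag{5.9}$$
Let $\ell$ be larger than the right side, and put $Y_u=Z_u-sZ_u^1$. Consider the subspace $\mathcal L_u$ on which $Y_u>\ell$ and $0\le H_u\le1$. It reduces $H_u$, which is absolutely continuous there. Normalize a vector $\psi_u\in\mathcal L_u$ of maximal spectral type so that its spectral density is the indicator function of a set $J_u\subset[0,1]$.

Take a continuous $\chi$ that equals one on $[\ell,\infty)$ and zero on the spectrum of $\lim Y_u$. Then $\chi(Y_u)\to0$ strongly, while $\chi(Y_u)$ fixes every $\vartheta_u(H_u)\psi_u$. So $\psi_u$ is negligible. Consequently $\ell\|\psi_u\|\le\|Y_u\psi_u\|\to0$, that is, $|J_u|\to0$.

Let $\mathcal M_u$ be the spectral subspace of $H_u$ for $[0,1]\setminus J_u$. It reduces $Z_u$ and $\Theta$, and $Y_u\le\ell$ on it. If $z_u$ is the top of the spectrum of $Z_u$ on $\mathcal M_u$, then on this subspace
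$$\ell\ge Y_u=(1+su)Z_u-su\,\Theta Z_u\Theta^*\ge(1+su)Z_u-su\,z_u .$$
Hence $z_u\le\ell$.

Since $|J_u|\to0$ and the spectral densities of the $\phi_u$ are bounded, the projections onto $\mathcal M_u$ converge strongly to $1_{[0,1]}(\omega\cdot\Pi)$. So $g\Phi g\le\ell$ on the range of this projection. Let $g\to1$. As $\Phi$ is constant along $\omega$, we get $\sup\Phi\le\ell$, which proves (5.9).

*Step 3: geometry.* The map $F$ is $C^1$ from $\omega^\perp$ into the unit sphere of $\mathcal K$, with
$$\nabla F(x)=i\big(k_\omega(x+y)-k_\omega(x+y')\big)F(x).$$
Since $k_\omega$ is nonzero and decays, $F$ is an injective immersion and omits its limit $1$. Also $(F(x),D(x))=0$.

Suppose that the component $N$ of $D(0)$ normal to the tangent space at $F(0)$ is nonzero. Take $\eta=F(0)+\varepsilon N$ with small $\varepsilon>0$. Then $\sup\Phi>0$, and $\Phi$ is maximal precisely where $F(x)$ is nearest to $\eta$.

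At such a point, $\Delta=F(x)-F(0)$ satisfies $\|\Delta\|^2\le2\varepsilon(N,\Delta)$. So $x\to0$ as $\varepsilon\to0$. Then $(N,\Delta)=o(\|\Delta\|)$, and $\Delta=o(\varepsilon)$. Therefore
$$\Phi^1(x)=(\eta-F(x),D(x))=\varepsilon\|N\|^2+o(\varepsilon)>0$$
at all maximum points. These form a compact set, so $\sup(\Phi-s\Phi^1)<\sup\Phi$ for small $s>0$. This contradicts (5.9).

Thus $D(0)$ is tangent. This means that $h-c\cdot k_\omega$ is constant for some $c\perp\omega$, and the constant is zero by decay. Item 1 of Thm. 1.4 is proved.

For item 2, Prop. 3.1 gives $B'=B(\cdot-y)$. Translate the primed system back, which does not change its data, and apply the second parts of item 1 and of Prop. 3.1. Item 3 follows in the same way from item 1 and Prop. 3.2. ∎

## 6 Concluding Remarks

### 6.1 The Critical Decay

Planar fields of order $1/|x|$ are known to produce spiraling trajectories [5]. We prove item 1 of Prop. 1.5 in both dimensions. Take the Schrödinger operator with $A_0=0$ and
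$$A=(1+x^2)^{-1/2}\,e(|x|)\times x .$$
For $\nu=2$ let $e=e_3$. For $\nu=3$ let $R_n$ grow rapidly. Let $e(r)$ be smooth, constant near $0$, with $e$ and $re'$ bounded, and equal on $[R_n/n,nR_n]$ to $e_1$ for odd $n$ and to $e_2$ for even $n$. Then $B=O(|x|^{-1})$. On these shells, $t\,v\times B(tv)\to v\times e/|v|$, locally uniformly in $v\neq0$.

Suppose $P=P_+$ exists on a nonzero spectral subspace belonging to a compact subset of $(0,\infty)$. It leaves this subspace invariant, and $P^2=2H$ there. With $H_t=H+y\cdot\Pi/t+y^2/2t^2$ we have
$$e^{iHt}e^{iy\cdot x/t}e^{-iHt}=e^{iy\cdot x/t}e^{iH_tt}e^{-iHt}.$$
Differentiating $e^{isH_t}e^{-isH}e^{-isy\cdot P/t}\psi$ for $0\le s\le t$ shows that this product tends to $e^{iy\cdot P}$. Hence $e^{iHt}f(x/t)e^{-iHt}\to f(P)$ for $f\in C_0^\infty$.

Choose $f$ equal to zero near the origin and equal to one near the spectrum of $P$. Then
$$\gamma(t)=\operatorname{Re}\langle e^{-iHt}\psi,f(x/t)\,\Pi\,e^{-iHt}\psi\rangle$$
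converges. In $\gamma'(t)$, the terms containing derivatives of $f$ are $o(1/t)$. So $t\gamma'(t)\to\langle\psi,(P\times e)|P|^{-1}\psi\rangle$ along the intervals $[R_n,2R_n]$ of either parity. As $\gamma$ converges, these limits vanish. This gives $P=0$, contrary to $P^2=2H$. ∎

### 6.2 The Planar Ambiguity

Item 2 of Prop. 1.5 comes from the supersymmetry of the planar Pauli operator [1]. Put $\mathcal D=\Pi_1+i\Pi_2$. Then
$$H=\tfrac12\mathcal D^*\mathcal D=\tfrac12(\Pi^2-B),\qquad H'=\tfrac12\mathcal D\mathcal D^*=\tfrac12(\Pi^2+B).$$
The operator $U=\mathcal D(2H)^{-1/2}$ is unitary from $\mathcal H_{\mathcal E}$ onto $\mathcal H'_{\mathcal E}$ and intertwines $H$ with $H'$. The commutators $[\Pi_j,\mathcal D]$ are multiples of $B$, which tends to zero along trajectories. So for high-energy states of bounded energy,
$$\langle\mathcal D\xi,P'_\pm\mathcal D\psi\rangle=\langle2H\xi,P_\pm\psi\rangle=\langle\mathcal D\xi,\mathcal DP_\pm\psi\rangle .$$
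Thus $UP_\pm=P'_\pm U$. ∎

If $B\ne0$, the two pairs are not translates of each other. Here $X_\omega(A_0'-A_0)=X_\omega B$ is a component of $k_\omega$. So the ambiguity left by item 1 of Thm. 1.4 actually occurs in the plane, while it is excluded in $\mathbb R^3$ under the hypotheses of item 2.
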